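# QUANTUM DOUBLE AND INNER DIFFERENTIAL CALCULI

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finite dimensional bicovariant differential calculi on a coquasitriangular Hopf algebra are coboundaries, without assuming semisimplicity or factorizability. An irreducible calculus is either inner or of classical type. The remaining minimal non inner calculi are in bijection with the non split extensions between the trivial comodule and a simple non transparent comodule. For a simple, simply connected group $G$ and every $q\neq\pm1$, roots of unity of any order included, we then classify the irreducible calculi on $G_q$ and the minimal non inner ones. All calculi on $G_q$ are inner if and only if $q$ is not a root of unity. The case of $SL_q(2)$ is worked out.

*Mathematics Subject Classification*: 16T05, 17B37, 58B32.

**1.** Bonechi, Giachetti, Maciocco, Sorace and Tarlini [2] identified the bicovariant calculi of Woronowicz [1] with invariant Hochschild 1-cocycles valued in representations of the quantum double. This turned the classification of calculi into a cohomological problem, which they left open. They also noticed that the calculi then known on quantum groups were all coboundaries, or *inner*, unlike the usual calculus on a Lie group, and called for an explanation.

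Later work concerns mainly the factorizable case. Majid [4] showed that on a semisimple factorizable quantum group the irreducible calculi are those given by the construction of Jurčo [3]. Baumann and Schmitt [5] classified the calculi on $G_q$ for generic $q$. Heckenberger and Schmüdgen [6] did so for transcendental $q$ and deduced that all are inner; see also [7,8]. At roots of unity, Majid [9] described the calculi on the finite dimensional factorizable quotients of $G_q$ by ideals of the dual algebra. The closely related quantum Harish-Chandra bimodules have recently been studied at odd roots of unity by Vu [10].

In this letter we give an exact criterion for a calculus to be a coboundary, valid for any coquasitriangular Hopf algebra separated by its dual (Theorem (9)). We apply it to the full quantum group $G_q$ for every $q\ne\pm1$ (Theorem (16)). At a root of unity there are finitely many irreducible calculi and all are inner, yet non inner calculi always exist, and we classify the minimal ones. To our knowledge the general criterion and the results at roots of unity are new. The same method recovers the classification of [5,6] for every $q$ that is not a root of unity.

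Two tools are borrowed. The first is Majid's transmutation [11], whose relevance to calculi is known from [4,12]. The second is a freeness argument of Skryabin [13].

Section 2 puts an algebra structure on the $(n+1)$-dimensional representation of the double found in [2]. The general theorem is proved in Section 3. Sections 4 and 5 deal with $G_q$, and the last section with $SL_q(2)$.

**2.** Let $\mathcal F$ be a Hopf algebra over a field $k$ and put $\mathcal I=\ker\epsilon$. As in [2] we work with a dual pair: the Hopf dual $\mathcal U$ is assumed to separate the elements of $\mathcal F$. Summation is understood in Sweedler's notation. Comodules are right comodules, with coaction $\rho(x)=x_{[0]}\otimes x_{[1]}$, and they are $\mathcal U$-modules by $ux=x_{[0]}\langle u,x_{[1]}\rangle$. On $\mathcal F$ we always use the adjoint coaction $a_{[0]}\otimes a_{[1]}=a_{(2)}\otimes S(a_{(1)})a_{(3)}$. A subspace is *invariant* if it is a subcomodule, and an element $x$ is invariant if $\rho(x)=x\otimes1$.

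By a representation of the double we mean a finite dimensional comodule and right $\mathcal F$-module $V$ with $\rho(v\cdot a)=v_{[0]}\cdot a_{(2)}\otimes S(a_{(1)})v_{[1]}a_{(3)}$. An invariant 1-cocycle is a comodule map $\psi:\mathcal F\to V$ such that
$$\psi(ab)=\psi(a)\cdot b+\epsilon(a)\psi(b).\tag{1}$$
It is a coboundary if $\psi(a)=\theta\cdot a-\epsilon(a)\theta$ for some invariant $\theta\in V$. We write $\widetilde H^1(\mathcal F,V)$ for invariant cocycles modulo these coboundaries.

A *calculus* will always be bicovariant, of first order and finite dimensional. It is given by a surjective invariant cocycle, with $\Gamma=\mathcal F\otimes V$ and $da=a_{(1)}\otimes\psi(a_{(2)})$, and it is inner when $\psi$ is a coboundary [2,4]. Equivalently, $V=\mathcal I/\mathcal J$ for an invariant right ideal $\mathcal J\subseteq\mathcal I$ of finite codimension, and $\psi(a)$ is the class of $a-\epsilon(a)$ [1]. The extended representation of [2, Theorem (13)] is
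$$A=\mathcal F/\mathcal J=k1\oplus V .$$
Quotient calculi correspond to larger ideals, and quotients of inner calculi are inner. A nonzero calculus is *irreducible* if it has no proper nonzero quotient. A non inner calculus is *minimal* if all its proper quotients are inner.

From now on $\mathcal F$ is coquasitriangular. Thus it carries a convolution invertible form $r$ with
$$\begin{gathered}r(ab,c)=r(a,c_{(1)})r(b,c_{(2)}),\qquad r(a,bc)=r(a_{(1)},c)r(a_{(2)},b),\\ r(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}=b_{(1)}a_{(1)}\,r(a_{(2)},b_{(2)}).\end{gathered}\tag{2}$$
The antipode is then bijective and $r(Sa,Sb)=r(a,b)$. The transmuted product is defined by the first of the formulas
$$a\circ b=a_{[0]}b_{(2)}\,r(a_{[1]},Sb_{(1)}),\qquad b\circ a=a_{[0]}b_{(1)}\,r(b_{(2)},a_{[1]}).\tag{3}$$
It makes $\mathcal F$ an associative comodule algebra with character $\epsilon$ [11, §7.4]. The second formula follows from the first, because (2) gives
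$$b\circ a=r(b_{(1)},a_{(2)})\,b_{(2)}a_{(3)}\,r(b_{(3)},Sa_{(1)})=a_{(2)}b_{(1)}\,r(b_{(2)},a_{(3)})\,r(b_{(3)},Sa_{(1)}).$$
Substitution shows that the inverse relations are
$$ab=(a_{[0]}\circ b_{(2)})\,r(a_{[1]},b_{(1)})=(b_{(1)}\circ a_{[0]})\,r(Sb_{(2)},a_{[1]}).\tag{4}$$

We also need the map $Q:\mathcal F\to\mathcal U$ given by
$$\langle Q(a),h\rangle=r(h_{(1)},a_{(1)})\,r(a_{(2)},h_{(2)}).\tag{5}$$
For each finite dimensional comodule $X$ it induces a homomorphism of comodule algebras $Q_X:(\mathcal F,\circ)\to{\rm End}\,X=X\otimes X^*$ [11, §7.4]. We call $X$ *transparent* if $Q_X(\mathcal I)=0$, that is, if its double braiding with every comodule is the identity.

In quotients of $(\mathcal F,\circ)$ the product will be written by juxtaposition.

**(6) Lemma.** *(i) The invariant right ideals of $\mathcal F$ are exactly the invariant two-sided ideals of $(\mathcal F,\circ)$. The quotient $A$ by such an ideal is a comodule algebra whose invariant elements are central. If an invariant ideal of $A$ has a unit, this unit is invariant.*

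*(ii) A calculus is inner if and only if the ideal $V\subset A$ has a unit.*

*(iii) For a calculus, let $Y\subseteq A$ be an invariant ideal, and let $y\in Y$, $b\in\mathcal F$. If $YV=0$, then $y\cdot b=y_{[0]}r(y_{[1]},b)$ and $b\circ y=Q(b)y$. If $VY=0$, then $y\cdot b=y_{[0]}r(Sb,y_{[1]})$ and $y\circ b=S^{-1}(Q(b))y$.*

*Proof.* (i) The first assertion follows from (3) and (4). For invariant $\theta$, (3) gives $\theta\circ b=\theta\cdot b=b\circ\theta$. Let $e$ be the unit of an invariant ideal $N$. Since $n\otimes1=\rho(n_{[0]})(1\otimes Sn_{[1]})$, the element $\rho(e)$ is a left unit of $N\otimes\mathcal F$. Hence it equals the unit $e\otimes 1$.

(ii) For invariant $\theta\in V$, the coboundary condition says that $\theta v=v$ for all $v\in V$. Now use (i).

(iii) The expressions for $y\cdot b$ come from (4). Inserting them in (3) gives, respectively,
$$b\circ y=y_{[0]}\,r(y_{[1]},b_{(1)})\,r(b_{(2)},y_{[2]}),\qquad y\circ b=y_{[0]}\,r(Sb_{(2)},y_{[1]})\,r(y_{[2]},Sb_{(1)}).$$
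By (5) these are the stated formulas. ∎

We call a nonzero calculus *classical* if $V^2=0$. By the lemma and (3), this is equivalent to
$$v\cdot b=v_{[0]}\,r(v_{[1]},b)=v_{[0]}\,r(Sb,v_{[1]}),\qquad v\in V,\ b\in\mathcal F.\tag{7}$$
For commutative $\mathcal F$ and $r=\epsilon\otimes\epsilon$ it means that forms commute with functions. A classical calculus is never inner.

**3.** By Lemma (6), finding a coboundary amounts to finding a unit. The next lemma supplies units. Its proof is the argument of Skryabin [13], adapted to our situation.

**(8) Lemma.** *Let $M$ be a minimal nonzero invariant ideal of a finite dimensional comodule algebra $A$. Then either $M^2=0$ or $M$ has a unit.*

*Proof.* Suppose $M^2\neq0$, so that $M^2=M$. Among all maximal two-sided ideals of $A$ choose $\mathfrak p$ maximizing $\dim(M/M\mathfrak p)/\dim(A/\mathfrak p)$, and write the maximum as $m/n>0$. By Nakayama's lemma the right module $N=M^{\oplus n}$ has $m$ generators $x_1,\dots,x_m$. By dimension, $N/N\mathfrak p$ is free of rank $m$ over $A/\mathfrak p$.

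Since $x\otimes1=\rho(x_{[0]})(1\otimes Sx_{[1]})$, the $\rho(x_i)$ generate $N\otimes\mathcal F$ over $A\otimes\mathcal F$. Their images are therefore $m$ generators of a free module of rank $m$ over $(A/\mathfrak p)\otimes\mathcal F$. This ring embeds in a product of finite dimensional algebras, because $\mathcal U$ separates $\mathcal F$. One-sided inverses of square matrices over it are thus two-sided, and the images form a basis.

Consequently any relation $\sum x_is_i=0$ has all its coefficients in $K=\rho^{-1}(\mathfrak p\otimes\mathcal F)$, which is an invariant ideal contained in $\mathfrak p$. As $N=NM$, we can write $x_1=\sum x_im_i$ with $m_i\in M$. Then $1-m_1\in K$, so $A=M+K$. Minimality gives $M\cap K=0$, and $M\cong A/K$ has a unit. ∎

Let $\mathcal E$ be the set of isomorphism classes of indecomposable comodules $X$ of length two having one trivial composition factor and one non transparent factor $M_X$. For such $X$ we have $\ker Q_X\subseteq\mathcal I$. We denote by $\Gamma(X)$ the calculus defined by this ideal.

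**(9) Theorem.** *Let $\mathcal F$ be a coquasitriangular Hopf algebra separated by its Hopf dual.*

*(i) Every irreducible calculus is either inner or classical.*

*(ii) The minimal non inner calculi are exactly the irreducible classical calculi and the $\Gamma(X)$ with $X\in\mathcal E$. A calculus is inner if and only if it has none of these as a quotient.*

*(iii) The $\Gamma(X)$ are pairwise non isomorphic, and $\Gamma(X)$ has dimension $\dim M_X+\dim Q_{M_X}(\mathcal F)$.*

*Proof.* Part (i) is Lemma (8) for $M=V$, together with Lemma (6).

Next observe that for a simple comodule $M$ the algebra $Q_M(\mathcal F)$ has no proper nonzero invariant ideal. Indeed, a minimal nonzero invariant ideal $\mathfrak a$ satisfies $\mathfrak aM=M$, so $\mathfrak a^2\ne0$. It therefore has a unit, which acts on $M$ as the identity.

*The calculi $\Gamma(X)$.* Put $A=Q_X(\mathcal F)$ and $M=M_X$, and let $K$ be the kernel of $A\to Q_M(\mathcal F)$. As $M$ is not transparent, the observation gives $V+K=A$.

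Suppose first that $M\subset X$, and let $\pi:X\to k$ be the quotient map. Elements of $K$ have the form $x\otimes\pi$, and $\epsilon(x\otimes\pi)=\pi(x)$. So $K$ is identified with a subcomodule of $X$ not contained in $M$. Since $X$ does not split, $K\cong X$ and $K\cap V\cong M$. This proves the dimension formula. Also $KV=0$ while $K\cap V\neq0$, so $V$ has no unit and $\Gamma(X)$ is not inner.

Let $\mathfrak a\subseteq V$ be a nonzero invariant ideal. The left module $K\cong X$ is faithful, so $0\neq\mathfrak aK\subseteq\mathfrak a\cap K$. Hence $\mathfrak a$ contains the simple comodule $K\cap V$. Since $A/(K\cap V)=k\times Q_M(\mathcal F)$ defines an inner calculus, $\Gamma(X)$ is minimal. Finally $V$ maps onto the unital algebra $A/K$, so $K=\{s\in A: sV=0\}$. Thus the calculus determines $X$.

If instead $k\subset X$, then $K\subseteq{\rm Hom}(X,k)$. The same argument with sides exchanged gives all these conclusions, with $X^*\cong K=\{s:Vs=0\}$. No calculus arises in both ways. Otherwise there would be $s,s'$ with $sV=0=Vs'$ and $\epsilon(s)=\epsilon(s')=1$. Then $s=ss'=s'$, and $1-s$ would be a unit of $V$. This proves (iii).

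*Completeness of the list.* Consider a minimal non inner calculus and a minimal nonzero invariant ideal $M\subseteq V$. The algebra $V/M$, possibly zero, has a unit $\bar\theta$. If $M$ had a unit, so would $V\cong M\times V/M$. Hence $M^2=0$ by Lemma (8).

Lift $1-\bar\theta$ to an idempotent $e\in A$. Then $\epsilon(e)=1$, and $Y=ke\oplus M$ is an invariant ideal. Now $M$ is an $A/M$-bimodule and $1-\bar\theta$ is central and invariant. So each of $eM$ and $Me$ is an invariant ideal, equal to $0$ or $M$. If $eM=0$, then $eA=eY=ke$, so $eV=0$. Likewise $Me=0$ implies $Ve=0$. There are four cases.

(a) $eM=Me=0$. Then $1-e$ is a unit of $V$, which is excluded.

(b) $eM=Me=M$. Then $e$ is the unit of $Y$, so it is invariant and central. The algebra $A/(1-e)A\cong Y$ defines a classical quotient calculus. By minimality $V=M$, and the calculus is irreducible and classical.

(c) $eM=0$ and $Me=M$. Then $YV=YeV=0$, so left multiplication on $Y$ is given by $Q_Y$, by Lemma (6). Every subcomodule of $M$ is therefore an ideal, and $M$ is simple. It is not transparent, since $1-e\in V$ acts on it as the identity. If $Y$ split, it would contain an invariant, hence central, element $s$ with $\epsilon(s)=1$ and $sV=0$, and $1-s$ would be a unit of $V$. So $Y\in\mathcal E$. Since $\mathcal J\subseteq\ker Q_Y$, the non inner calculus $\Gamma(Y)$ is a quotient of ours, and the two coincide.

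(d) $eM=M$ and $Me=0$. Then $VY=0$. Let $X$ be the dual comodule of $Y$ defined by $(uf)(y)=f(S^{-1}(u)y)$. By Lemma (6), $Q_X$ is the transpose of right multiplication on $Y$. As in (c), $X\in\mathcal E$ and the calculus is $\Gamma(X)$.

Every non inner calculus has a minimal non inner quotient, by finite dimensionality. This completes (ii). ∎

**(10) Corollary.** *If $V$ is an irreducible representation of the double not satisfying (7), then $\widetilde H^1(\mathcal F,V)=0$. Moreover, $\widetilde H^1(\mathcal F,V)=0$ for all $V$ if and only if there is no classical calculus and $\mathcal E$ is empty.*

*Proof.* By (1), the image of an invariant cocycle is a subrepresentation and so defines a calculus. Apply Theorem (9). ∎

**4.** Now let $k=\mathbb C$ and let $G$ be simple and simply connected. Denote by $\Lambda$ its weight lattice, by $\alpha_i$ the simple roots and by $\omega_i$ the fundamental weights, and write $\lambda=\sum\lambda_i\omega_i$. Short roots have $(\alpha,\alpha)=2$; in the simply laced case all roots count as short. Let $T={\rm Hom}(\Lambda,\mathbb C^\times)$, and let $Z=\{t\in T:t(\alpha_i)=1\ \text{for all } i\}$ be the centre of $G$.

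Fix $q\in\mathbb C^\times$ with $q^2\neq1$, together with a logarithm of $q$. Define $q^\lambda\in T$ by $q^\lambda(\nu)=q^{(\lambda,\nu)}$, and put $K_i=q^{\alpha_i}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Let $l_i\in\{1,2,\dots,\infty\}$ be the order of $q_i^2$, and set
$$\Lambda_q=\{\lambda\in\Lambda:\ 0\le\lambda_i<l_i\ \text{for all } i\}.$$
Since $(zq^{2\lambda})(\alpha_i)=q_i^{2\lambda_i}$, the map $(z,\lambda)\mapsto zq^{2\lambda}$ is injective on $Z\times\Lambda_q$.

A *module* will be a finite dimensional $\Lambda$-graded weight module for Lusztig's algebra of divided powers $E_i^{(n)},F_i^{(n)}$, where
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
The Hopf algebra $\mathcal F=\mathcal F(G_q)$ is spanned by the matrix coefficients $c_{f,x}:u\mapsto f(ux)$ of modules, and its finite dimensional comodules are these modules. It is separated by the subalgebra of $\mathcal U$ generated by $T$ and the divided powers. If $x$ has weight $\nu$ and $f$ is supported on the weight $\nu'$, then $c_{f,x}$ has adjoint weight $\nu-\nu'$. We use the following standard facts.

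(A) For dominant $\lambda$ there is a universal module $W(\lambda)$ generated by a highest weight vector $\eta_\lambda$. It has the Weyl character, and its simple quotients $L(\lambda)$ exhaust the simple modules. Likewise there is a universal module $W'(\mu)$ generated by a lowest weight vector $\xi_\mu$ of weight $-\mu$. Characters of modules are Weyl group invariant. If $q$ is not a root of unity, all modules are semisimple [14,15].

(B) Let $x$ be a vector of weight $\nu$ in a module $X$. If $\lambda-\mu=\nu$ and all $\lambda_i,\mu_i$ are large, there is a morphism $W'(\mu)\otimes W(\lambda)\to X$ sending $\xi_\mu\otimes\eta_\lambda$ to $x$ [14, §§23.3, 31.2].

(C) $\mathcal F$ is coquasitriangular with $r(a,b)=\langle\mathcal R,a\otimes b\rangle$, where
$$\mathcal R=q^{({\rm wt},{\rm wt})}\Big(1+\sum_i(q_i-q_i^{-1})F_i\otimes E_i+\cdots\Big).\tag{11}$$
The omitted terms have weights $(-\nu,\nu)$, with $\nu$ a sum of at least two simple roots [14, Ch. 32].

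For $z\in Z$ and dominant $\lambda$ put $\pi_{z,\lambda}(a)=Q_{L(\lambda)}(a_{(1)})\langle z,a_{(2)}\rangle$. As $z$ is a central character, this is a homomorphism of comodule algebras $(\mathcal F,\circ)\to{\rm End}\,L(\lambda)$. Let $f_\lambda$ be the weight functional dual to $\eta_\lambda$. From $Q(a)=(a\otimes{\rm id})(\mathcal R_{21}\mathcal R)$ and (11) we get
$$f_\lambda(\pi_{z,\lambda}(a)\eta_\lambda)=\langle zq^{2\lambda},a\rangle.\tag{12}$$

The next lemma is a version, for arbitrary $q$, of Lusztig's theorem that restricted simple modules stay simple over the small quantum group [16].

**(13) Lemma.** *If $\lambda\in\Lambda_q$, then $\pi_{z,\lambda}$ is surjective.*

*Proof.* Put $L=L(\lambda)$. The image is the invariant subalgebra $D=Q_L(\mathcal F)$.

Suppose $l_i>1$ and let $\xi=\xi_{\omega_i}$. By (11), $Q$ maps the two matrix coefficients connecting $\xi$ and $E_i\xi$ to nonzero multiples of $tF_i$ and $t'E_i$, with $t,t'\in T$. For any $i$, both $F_i^{(n)}\eta_\lambda$ and $f_\lambda E_i^{(n)}$ vanish when $n>\lambda_i$. When $n\le\lambda_i<l_i$, divided powers are multiples of ordinary powers. Hence $F_i^{(n)}\eta_\lambda\in D\eta_\lambda$ and $f_\lambda E_i^{(n)}\in f_\lambda D$ for all $i,n$.

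Write $\triangleright$ for the adjoint action on $D$. Apply the identities
$$ud=(u_{(1)}\triangleright d)\,u_{(2)},\qquad du=u_{(2)}\,(S^{-1}(u_{(1)})\triangleright d)$$
to divided powers $u$. They show that $D\eta_\lambda$ and $f_\lambda D$ are submodules, so $D\eta_\lambda=L$ and $f_\lambda D=L^*$.

Let $v$ span the lowest weight space of $L$, with dual functional $g$. There are homogeneous $d,d'\in D$ with $d\eta_\lambda=v$ and $f_\lambda d'=g$. Their weights force $d=v\otimes f_\lambda$ and $d'=\eta_\lambda\otimes g$. Thus $D$ contains $d'd=\eta_\lambda\otimes f_\lambda$, and therefore $D\eta_\lambda\otimes f_\lambda D={\rm End}\,L$. ∎

Fix a total order on the group $\Lambda$ for which the simple roots are positive. The quotient used below is the Cartan subquotient familiar from highest weight theory, as in [17]. The finiteness computation in the proof goes back to Joseph and Letzter [18].

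**(14) Lemma.** *Let $\mathcal J\neq\mathcal F$ be an invariant right ideal of finite codimension. Grade $A=\mathcal F/\mathcal J$ by weights and put $\mathfrak n=A_{<0}A+AA_{>0}$. Then $\mathcal F\to A/\mathfrak n$ is the restriction of functions to a nonempty finite subscheme $\Sigma\subset T$. Every point of $\Sigma$ is of the form $zq^{2\lambda}$ with $(z,\lambda)\in Z\times\Lambda_q$. If $q$ is not a root of unity, $\Sigma$ is reduced.*

*Proof.* We have $A/\mathfrak n=A_0/\mathfrak n_0$, where $\mathfrak n_0=\sum_{\nu>0}A_{-\nu}A_\nu$ is an ideal of $A_0$. This ideal is proper, because it annihilates the top component of $A$ by left multiplication.

Let $\varphi:\mathcal F\to A/\mathfrak n$ be the projection, and let $a$ have weight $\nu$. By (4) and (11), for every $b$,
$$ab\in\mathcal F_{<0}\circ\mathcal F\ \ (\nu<0),\qquad ab\in\mathcal F\circ\mathcal F_{>0}\ \ (\nu>0),\qquad ab-a\circ b\in\mathcal F_{<0}\circ\mathcal F\ \ (\nu=0).$$
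So $\varphi$ is multiplicative for the *original* product of $\mathcal F$, and it kills all elements of nonzero weight.

In particular $\varphi(c_{f,\eta_\lambda})=f(\eta_\lambda)\beta_\lambda$ and $\varphi(c_{f,\xi_\mu})=f(\xi_\mu)\beta'_\mu$ for certain $\beta_\lambda,\beta'_\mu\in A/\mathfrak n$. Since $\eta_\lambda\otimes\eta_\mu$ is a highest weight vector, $\beta_\lambda\beta_\mu=\beta_{\lambda+\mu}$. In the situation of (B) we get $\varphi(c_{f,x})=f(x)\beta'_\mu\beta_\lambda$. For the trivial module this says $\beta'_\mu=\beta_\mu^{-1}$ for large $\mu$. Hence $\beta$ extends to a homomorphism on $\Lambda$, and $\varphi(c_{f,x})=f(x)\beta_\nu$ for $x$ of weight $\nu$. So $\varphi$ factors through the restriction $\mathcal F\to\mathbb C[T]$, which proves the first claim.

For $t\in T$ and $u=F_i^{(n)}$ we have
$$S(u_{(1)})\,t\,u_{(2)}=p_{i,n}(t)\,tF_i^{(n)},\qquad p_{i,n}(t)=\prod_{m=0}^{n-1}\big(1-q_i^{-2m}t(\alpha_i)\big).$$
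Indeed, under this action $F_i$ sends $tF_i^m$ to $(1-q_i^{-2m}t(\alpha_i))\,tF_i^{m+1}$. This proves the formula for generic $q$, and it specializes because the coefficients are Laurent polynomials in $q$ and $t(\alpha_i)$.

Take $a=c_{f,\eta_{n\omega_i}}$, with $f$ dual to $F_i^{(n)}\eta_{n\omega_i}$. It has weight $n\alpha_i$, so it lies in $\mathcal J$ for large $n$. Its image under the adjoint action of $F_i^{(n)}$ then lies in $\mathcal J$ too, and restricts on $T$ to $p_{i,n}$ times a character. Thus $\Sigma$ is contained in the subscheme defined by $p_{i,n}=0$ for all $i$.

At a point $t$ of this subscheme each $t(\alpha_i)$ is a nonnegative power of $q_i^2$, so $t$ has the stated form. If $q$ is not a root of unity, the $p_{i,n}$ have simple roots as polynomials in $t(\alpha_i)$. The map $t\mapsto(t(\alpha_i))_i$ is étale, so the subscheme is finite and reduced, and so is $\Sigma$. ∎

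**(15) Lemma.** *There is no classical calculus on $G_q$.*

*Proof.* Suppose $V$ is classical and let $v\in V$ be a nonzero vector of weight $\nu$. By (11), the first expression in (7) is $\langle q^\nu,b\rangle v$ plus terms of lower weight. The second is $\langle q^{-\nu},b\rangle v$ plus terms of higher weight. Hence $v\cdot b=\langle q^\nu,b\rangle v$ and $q^{2\nu}=1$ in $T$.

For $0\neq g\in V^*$ supported on the weight $\nu$, put $\chi=g\psi\neq0$. By (1), $\Delta\chi=\chi\otimes q^\nu+1\otimes\chi$, and $\chi$ lowers weights by $\nu$. By (B), $\chi$ cannot kill all the $\eta_\lambda$ and $\xi_\mu$. So if $\nu\ne0$, either $\nu$ or $-\nu$ is a sum of simple roots.

Suppose $V$ has a nonzero weight. In its Weyl orbit choose a sum of simple roots $\nu$ of minimal height, and choose $i$ with $(\nu,\alpha_i)>0$. Then $-s_i\nu$ is a sum of simple roots, so $\nu=n\alpha_i$ with $n>0$.

Now $\chi$ kills every $\xi_\mu$, so $\chi\eta_\lambda\neq0$ for some $\lambda$. This vector is a multiple of $F_i^{(n)}\eta_\lambda$, and $n\le\lambda_i$. Its image under $W(\lambda)\to\bigotimes_jW(\omega_j)^{\otimes\lambda_j}$ is nonzero, since the coproduct of $F_i^{(n)}$ produces independent tensors with powers of $q$ as coefficients. Therefore $\chi\eta_{\omega_j}\neq0$ for some $j$. This forces $j=i$, $n=1$ and $\chi\eta_{\omega_i}=cF_i\eta_{\omega_i}$ with $c\ne0$. Moreover $q^{2\alpha_i}=1$ gives $q_i^2=1$, so $\alpha_i$ is long.

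The nonzero weights of $V$ are thus exactly the long roots, and we may take $\alpha_i$ adjacent to a short simple root $\alpha_j$. The short root $\alpha_i+\alpha_j$ is not a weight of $V$, so $gF_j=0$. By invariance of $\psi$ this means $\chi F_j=F_jK_j\chi K_j^{-1}$. Applying it to $\eta_{\omega_i}$ gives $F_jF_i\eta_{\omega_i}=0$. This is impossible, as that vector spans the nonzero weight space $W(\omega_i)_{\omega_i-\alpha_i-\alpha_j}$.

So $V$ has only the weight zero and is a trivial comodule. Then $\chi$ is central and primitive. It acts on $W=W(\lambda)$ or $W'(\mu)$ by a scalar $h$, and on $W^{\otimes m}$ by $mh$. For $m=\dim W$ the character of $W^{\otimes m}$ is a sum of Weyl characters which includes the trivial one. So the trivial module is a composition factor, and $h=0$. Now (B) gives $\chi=0$, a contradiction. ∎

**5.** We can now treat all values of $q$ together. For $(z,\lambda)\in Z\times\Lambda_q$ different from $(1,0)$, let $\Gamma(z,\lambda)$ be the calculus defined by $\mathcal I\cap\ker\pi_{z,\lambda}$. This is the construction of [3], twisted by the centre as in [5,6]. For dominant $\mu$, let $\bar\mu\in\Lambda_q$ be obtained by reducing each $\mu_i$ modulo $l_i$.

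**(16) Theorem.** *Let $G$ be simple and simply connected, and let $q^2\ne1$.*

*(i) The irreducible calculi on $G_q$ are exactly the $\Gamma(z,\lambda)$. They are inner, pairwise non isomorphic and of dimension $(\dim L(\lambda))^2$. At a root of unity their number is $|Z|\prod_il_i-1$.*

*(ii) If $q$ is not a root of unity, every calculus is a direct sum of distinct $\Gamma(z,\lambda)$ and is inner.*

*(iii) If $q$ is a root of unity, non inner calculi exist. The minimal ones are in bijection, through $X\mapsto\Gamma(X)$, with the isomorphism classes of modules $X$ that are non split extensions, in either order, of the trivial module and some $L(\mu)$ with $q^{2\mu}\ne1$ in $T$. The dimension of $\Gamma(X)$ is $\dim L(\mu)+(\dim L(\bar\mu))^2$.*

*Proof.* (i) By Lemma (13), $\ker\pi_{z,\lambda}$ is a maximal invariant ideal for $(z,\lambda)\in Z\times\Lambda_q$. For $A={\rm End}\,L(\lambda)$ the space $A/\mathfrak n$ is one dimensional, and $\Sigma=\{zq^{2\lambda}\}$ by (12). So these ideals are distinct.

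Let $\mathcal P$ be any maximal invariant ideal of finite codimension. By Lemma (14), some $zq^{2\lambda}$ vanishes on $\mathcal P$. By (12) it vanishes on $\mathcal P+\ker\pi_{z,\lambda}$. This sum is therefore proper, and $\mathcal P=\ker\pi_{z,\lambda}$.

By Theorem (9) and Lemma (15), every irreducible calculus is inner. By Lemma (6), the inner irreducible calculi are those with $A=\mathbb C\times\mathcal F/\mathcal P$ for some such $\mathcal P\ne\mathcal I$. Since $\mathcal I=\ker\pi_{1,0}$, this proves (i).

(ii) We show by induction on the dimension that every $A$ as in Lemma (14) is a product of algebras $\mathcal F/\mathcal P$. Let $M$ be a minimal nonzero invariant ideal. If $M$ has a unit, then $A\cong M\times A/M$ and we are done. By Lemma (8) it remains to exclude $M^2=0$.

In that case $M$ is a bimodule over $A/M$, which by induction is a product of algebras ${\rm End}\,L(\lambda)$. By semisimplicity of modules, the unit of each factor lifts to an invariant, hence central, element of $A$. Minimality then makes $M$ a unital bimodule over a single factor ${\rm End}\,L$, with $L=L(\lambda)$. Let $e\in A_0$ lift the element $\eta_\lambda\otimes f_\lambda$ of that factor. As a graded space,
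$$eMe\cong L^*\otimes_{{\rm End}\,L}M\otimes_{{\rm End}\,L}L .$$
The right side is a nonzero module with weights in the root lattice. As $q$ is not a root of unity, it contains the weight zero. So there is $0\neq m\in M\cap A_0$ with $eme=m$.

Since $\lambda$ is the highest weight of $L$, both $eA_{<0}$ and $A_{>0}e$ lie in $M$. Hence $e\,\mathfrak n_0\,e\subseteq M^2=0$, and $m\notin\mathfrak n_0$. Then $m$ gives a nonzero nilpotent element of $A/\mathfrak n$, contrary to Lemma (14).

For a calculus, $V$ is therefore a product of algebras $\mathcal F/\ker\pi_{z,\lambda}$ with distinct labels different from $(1,0)$. This proves (ii).

(iii) We saw in the proof of Theorem (9) that $\ker Q_{L(\mu)}$ is a maximal invariant ideal. Write $q^{2\mu}=zq^{2\bar\mu}$ with $z\in Z$. By (12) and the argument in (i), this ideal is $\ker\pi_{z,\bar\mu}$. So $\dim Q_{L(\mu)}(\mathcal F)=(\dim L(\bar\mu))^2$, and $L(\mu)$ is transparent exactly when $q^{2\mu}=1$. The classification now follows from Theorem (9) and Lemma (15).

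For existence, take a short simple root $\alpha_j$ and a positive multiple $\lambda$ of $\omega_j$ with $q^{2\lambda}=1$. Put $\mathcal J=\ker Q_{W(\lambda)}$. By (11), the matrix entry of $Q_{W(\lambda)}$ from $\eta_\lambda$ to itself is $q^{2\lambda}=\epsilon$, so $\mathcal J\subseteq\mathcal I$ defines a calculus. The entry from $\eta_\lambda$ to $F_j\eta_\lambda$ is
$$(q-q^{-1})\,q^{\lambda-\alpha_j}E_j\,q^\lambda,$$
a nonzero multiple of $\chi=K_j^{-1}E_j$. So $\chi$ descends to $V$, and $\Delta\chi=\chi\otimes K_j^{-1}+1\otimes\chi$. If we had $\psi(a)=\theta\cdot a-\epsilon(a)\theta$ for some $\theta\in V$, invariant or not, then $\chi=\chi(\theta)(K_j^{-1}-1)$. This is false, since $\chi$ is nonzero and of nonzero weight. ∎

**6.** We illustrate the result on $SL_q(2)$, with $q^2$ of finite order $l\ge2$. Weights are identified with integers. There are $2l-1$ irreducible calculi: one of dimension $1$, and two of dimension $m^2$ for each $2\le m\le l$.

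Write $\mu=al+b$ with $0\le b<l$. As is well known, $W(\mu)$ is simple if $a=0$ or $b=l-1$, and otherwise has radical $L(al-b-2)$. So the only non split extensions between a simple module and the trivial one are $W(2l-2)$ and its dual. For $\mu=2l-2$ we have $q^{2\mu}\neq1$, $\dim L(\mu)=2l-2$ and $\bar\mu=l-2$. Hence there are exactly two minimal non inner calculi, both of dimension
$$(2l-2)+(l-1)^2=l^2-1 .$$
A calculus on $SL_q(2)$ is inner precisely when it maps onto neither of them.

For $q^2=-1$ these two bicovariant calculi have the classical dimension three. Computing the entries of $Q_X$ from (11) gives their quantum Lie algebras:
$$\langle\,K^2-1,\ KE,\ F\,\rangle\qquad\text{and}\qquad\langle\,K^2-1,\ K^{-1}E,\ K^2F\,\rangle .$$

**(17) Remarks.** We close by returning to the contrast observed in [2].

(i) (*Finite and algebraic groups.*) Here $r=\epsilon\otimes\epsilon$, so every comodule is transparent and $\mathcal E$ is empty. The only obstruction to innerness is a classical quotient, that is, a nonzero quotient of $\mathcal I/\mathcal I^2$. This space vanishes for a finite group and is the cotangent space at the identity for an algebraic group.

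(ii) (*Quantum groups.*) Deformation removes the classical obstruction, by Lemma (15). The second obstruction is absent whenever comodules are semisimple. This explains why only coboundaries were found on $G_q$ for generic $q$.

(iii) (*Scope.*) At roots of unity we have classified the irreducible and the minimal non inner calculi, and given a criterion for innerness of every calculus. We have not listed all the reducible calculi. Hopf algebras with no coquasitriangular structure lie outside our method.
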